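\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\ep}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\lambda}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{Classification of Normalized Solutions for Magnetic Gross--Pitaevskii Equations with Anharmonic Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
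\maketitle

\begin{abstract}
We classify the normalized solutions of the focusing Gross--Pitaevskii equation in $\R^N$, $N=2,3$, with constant magnetic field $\Om$ and potential $(|x|^2-1)^2$, below the level at which two spikes can form. No concentration, symmetry, positivity or energy bound is assumed. For $N=3$, small interaction strength $a$ and $0<\Om<\delta a^{-2}$, there are exactly four such solutions up to a phase and a rotation about the field. They are located at the origin, at the two poles and on the equator of the unit sphere. The equatorial solution has the least energy of the four and has no axis of symmetry. The two-spike level and the order $a^{-2}$ are both optimal. For $N=2$ there are exactly two branches of solutions. In particular, the uniqueness theorem of Guo, Li, Luo and Peng holds without its hypothesis on the maximum point.
\end{abstract}

\tableofcontents

\section{Introduction}

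We consider the stationary Gross--Pitaevskii (GP) equation
\begin{equation}\label{GP}
\left\{
\begin{aligned}
&-D_\Om^2w+W(x)w-a|w|^2w=\mu w\quad\hbox{in }\R^N,\qquad W(x):=(|x|^2-1)^2,\\
&\int_{\R^N}|w|^2dx=1,\qquad w\in\cH:=\{w\in H^1(\R^N,\C):\ |x|^2w\in L^2\},
\end{aligned}
\right.
\end{equation}
where $N\in\{2,3\}$, $a>0$, $\Om\ge0$, and $\mu\in\R$ is a Lagrange multiplier. For $b\in\R$ we write
\[
D_b:=\nabla-\frac{ib}{2}x^\perp,\qquad x^\perp:=(-x_2,x_1)\ \hbox{ if }N=2,\qquad x^\perp:=(-x_2,x_1,0)\ \hbox{ if }N=3.
\]
Equation \eqref{GP} models an attractive Bose--Einstein condensate rotating at speed $\Om$ in the trap $W+\frac{\Om^2}{4}|x^\perp|^2$. Quartic traps of this type confine the gas at every speed, see \cite{Fetter}. The energy of $w$ is
\[
E_a(w):=\int_{\R^N}\Big(|D_\Om w|^2+W|w|^2-\frac a2|w|^4\Big)dx.
\]

When $\Om=0$, much is known about solutions that form a spike. Guo, Zeng and Zhou \cite{GZZ} showed that planar ground states in a ring-shaped trap concentrate at one point of the ring. Zeng and Zhou \cite{ZZ} proved uniqueness up to rotations, and cylindrical symmetry, of positive ground states of singularly perturbed GP systems with such traps. Normalized spikes at non-degenerate critical points of a potential were constructed in \cite{PPVV}. Non-isolated critical points were treated in \cite{LPWY}, under a non-degeneracy condition that fails for radial potentials.

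When $\Om>0$, the collapse of planar ground states was analyzed in \cite{LNR,GLY}, and for anharmonic traps in \cite{GLL}. In three dimensions, An, Guo, Luo and Molle \cite{AGLM} proved uniqueness of the local minimizer of small mass for a class of traps; that solution does not concentrate. For the unconstrained semiclassical problem, Cingolani and Secchi \cite{CS} gave a topological lower bound for the number of spikes near a critical manifold of the potential. Wang and Zhao \cite{WZ} located spikes by means of the field strength when the potential is constant. Bonheure, Nys and Van Schaftingen \cite{BNV} proved uniqueness and symmetry of ground states in a weak constant field without a trap. In \eqref{GP} both the potential and the field strength are constant on the unit sphere, so these results do not say where on the sphere a spike can lie.

The closest earlier work is that of Guo, Li, Luo and Peng \cite{GLLP}, who studied \eqref{GP} for fixed $\Om$. Their Theorems 1.1 and 1.2 address the existence, uniqueness and axial symmetry of solutions that concentrate at $(0,\dots,0,1)$. For $N=3$ their uniqueness theorem requires that
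\begin{equation}\label{axis}
\hbox{the maximum point of $|w|$ lies exactly on the $x_3$-axis.}
\end{equation}
We remove \eqref{axis}, together with the assumptions that the solution concentrates, that it does so at a prescribed point, and that $\Om$ is fixed.

Let $Q=Q(|x|)$ be the positive radial solution in $H^1(\R^N)$ of
\begin{equation}\label{lim}
-\Delta v+v=|v|^2v\quad\hbox{in }\R^N,
\end{equation}
and put $a^*:=\int Q^2$. Integrals without a domain are over $\R^N$. We recall from \cite{GNN,Kwong,CS} that every positive $H^1$ solution of \eqref{lim} is a translate of $Q$, that $Q$ is decreasing and decays exponentially, and that
\begin{equation}\label{nondeg}
\ker L_+=\operatorname{span}\{\partial_1Q,\dots,\partial_NQ\},\qquad \ker L_-=\operatorname{span}\{Q\},
\end{equation}
where $L_+:=-\Delta+1-3Q^2$ and $L_-:=-\Delta+1-Q^2$. Since $Q'<0$, the operator $L_+$ is nonnegative on the sector of spherical harmonics of degree one. Hence it is positive and invertible on the sector of degree two, and for $N=3$ we can define
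\begin{equation}\label{K}
K:=\int_{\R^3}y_1y_2Q\;L_+^{-1}(y_1y_2Q)\,dy>0.
\end{equation}

\subsection{Main results}

For $\ep>0$, $\xi\in\R^N$ and a function $u$, set
\begin{equation}\label{resc}
u_{\ep,\xi}(y):=\ep\,u(\xi+\ep y)\,e^{-\frac i2\Om\ep\,y\cdot\xi^\perp}.
\end{equation}

\begin{defn}\label{def}
A family of solutions $(w,\mu,a,\Om)$ of \eqref{GP} \emph{concentrates at} $P\in\R^N$ if $\mu\to-\infty$ and, with $\ep=(-\mu)^{-1/2}$, there are points $\xi\to P$ and phases $\sigma$ such that $e^{i\sigma}\sqrt a\,w_{\ep,\xi}\to Q$ in $H^1(\R^N,\C)$.
\end{defn}

This class contains the normalized concentrating solutions of \cite{GLLP}. Our first result lists all solutions in a range of multipliers for $N=3$.

\begin{thm}\label{thm3}
Let $N=3$ and $1<\kappa<2$. There is $\delta=\delta(\kappa)>0$ such that, if
\[
0<a<\delta\quad\hbox{and}\quad 0<\Om<\delta a^{-2},
\]
then up to a constant phase and a rotation about the $x_3$-axis, \eqref{GP} has exactly four solutions $(w,\mu)$ with
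\begin{equation}\label{window}
-\Big(\frac{\kappa a^*}{a}\Big)^2\le\mu\le0.
\end{equation}
They have representatives $w^c,w^+,w^-,w^e$ with the following properties, where limits are taken as $a+\Om a^2\to0$.
\begin{enumerate}
\item They concentrate at $0$, $e_3$, $-e_3$ and $e_1$, respectively.
\item The functions $w^c$ and $w^\pm$ are positive and invariant under rotations about the $x_3$-axis, and $w^-(x)=w^+(-x)$.
\item The function $w^e$ is even in $x_3$ and satisfies $w^e(x_1,-x_2,x_3)=\overline{w^e(x)}$. Its modulus is not axially symmetric about any line.
\item With $K$ as in \eqref{K},
\begin{equation}\label{energies}
E_a(w^\pm)-E_a(w^e)=\frac{4K}{(a^*)^7}\,\Om^2a^6\,\big(1+o(1)\big),\qquad E_a(w^c)-E_a(w^\pm)=1+o(1).
\end{equation}
\end{enumerate}
If $0<a<\delta$ and $\Om=0$, the solutions satisfying \eqref{window} are, up to a phase, $w^c$ and the rotations of $w^+$ about the origin.
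\end{thm}

In the plane it is more natural to prescribe $\mu$ first.

\begin{thm}\label{thm2}
Let $N=2$ and $1<\kappa<2$. There is $\Lambda=\Lambda(\kappa)>0$ such that, if $\Om\ge0$ and $\mu\le-\Lambda(1+\Om)$, then up to a constant phase and a rotation, \eqref{GP} has exactly two solutions $(w,a)$ with $0<a\le\kappa a^*$. One of them, $w^c$, is positive and radial. The other, $w^e$, satisfies $w^e(x_1,-x_2)=\overline{w^e(x)}$. As $|\mu|/(1+\Om)\to\infty$, they concentrate at $0$ and $e_1$, respectively.

Moreover, for each $\Om\ge0$ there are $\Lambda_\Om,\delta_\Om>0$ such that for $a^*-\delta_\Om<a<a^*$ the number of solutions with $\mu\le-\Lambda_\Om$, up to a phase and a rotation, is one if $\Om^2<8$ and two if $\Om^2\ge8$.
\end{thm}

For concentrating solutions we obtain the following strengthening of \cite[Theorem 1.2]{GLLP}.

\begin{cor}\label{cor}
Let $w_a$ be solutions of \eqref{GP} concentrating at a point $P$, where $\Om=\Om_a>0$ depends on $a$ in an arbitrary way. Then the following statements hold eventually along the family.
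\begin{enumerate}
\item If $N=3$, then $P\in\{0,\pm e_3\}$ or $P$ lies on the equator $\{|x|=1,\ x_3=0\}$. In the first case, up to a phase, $w_a$ is unique, positive and axially symmetric, and \eqref{axis} holds automatically. In the second case, $w_a$ is unique up to a phase and a rotation about the $x_3$-axis, and is not axially symmetric.
\item If $N=2$ and $P\ne0$, then $|P|=1$, $a<a^*$, and $w_a$ is unique up to a phase and a rotation.
\end{enumerate}
\end{cor}

The ranges in the theorems are optimal in the following sense.

\begin{prop}\label{sharp}
Theorems \ref{thm3} and \ref{thm2} are false for every $\kappa>2$. Moreover, there is $C_0>0$ such that Theorem \ref{thm3} is false if the condition $\Om<\delta a^{-2}$ is replaced by $\Om<C_0a^{-2}$.
\end{prop}

\begin{rem}
By \eqref{energies}, the axially symmetric solution $w^+$ studied in \cite{GLLP} is not the spike of least energy. For fixed $\Om>0$ and small $a$, the solution $w^e$ has the least energy among all solutions with $\mu\le0$, see Remark \ref{least}. We do not study the zeros of $w^e$, nor the endpoint $\kappa=2$.
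\end{rem}

\begin{rem}
For $\Om>0$ the conjugation in Theorem \ref{thm2} cannot be dropped. Indeed, suppose a planar solution $w$ is invariant under the reflection in a line through the origin. Then $i\Om x^\perp\cdot\nabla w$ is odd under this reflection, while all other terms of \eqref{GP} are even. Hence $x^\perp\cdot\nabla w=0$, so $w$ is radial and cannot concentrate at a point of the circle. For $N=2$ and $\Om>0$, the axial symmetry in \cite[Theorems 1.1 and 1.2]{GLLP} must therefore be read as a symmetry of $|w|$. Our proofs do not rely on the results of \cite{GLLP}.
\end{rem}

\noindent{\em Strategy of the proofs.} There are three steps.

We first solve the rescaled equation, modulo Lagrange multipliers, for a prescribed centre of mass $\xi$. The width $\ep$ and the rescaled field $b=\Om\ep^2$ are treated as independent parameters, and the solution is smooth in them up to $\ep=b=0$. As in \cite{BNV}, symmetries are then deduced from local uniqueness. As in \cite{GLLP}, the reduced equation is the Pohozaev identity for magnetic translations. Its tangential part turns out to be exactly $\ep^2b^2\sin\theta\cos\theta$ times a smooth non-vanishing function, where $\theta$ is the polar angle. Geometrically, the field elongates the spike along the $x_3$-axis, and the spike is in equilibrium only where its long axis is normal or tangent to the sphere.

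We then show that every solution in the stated range is a single spike. For $N=3$ the equation is mass supercritical, and blow-up arguments for positive solutions do not apply. We instead restrict the solution to planes. Most planes carry little mass, and on them the two-dimensional Gagliardo--Nirenberg inequality controls the nonlinearity.

Finally, we impose the $L^2$-constraint along each branch and compare the energies.

\medskip
Sections 2, 3 and 4 carry out these three steps in turn. Two auxiliary lemmas are proved in the Appendix.

\section{Construction of the Branches of Solutions}

The aim of this section is to find all solutions whose rescaled profile is close to $Q$. With $u=\sqrt a\,w$ and $\la=-\mu$, problem \eqref{GP} becomes
\begin{equation}\label{U}
-D_\Om^2u+(\la+W)u=|u|^2u,\qquad\int|u|^2=a.
\end{equation}
For $q=(\ep,b,\xi)\in\R\times\R\times\R^N$ put
\[
H_q:=-D_b^2+1+\ep^2W(\xi+\ep y).
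\]
If $\la=\ep^{-2}$ and $b=\Om\ep^2$, then $u$ solves \eqref{U} if and only if $v=u_{\ep,\xi}$ solves
\begin{equation}\label{V}
H_qv=|v|^2v,\qquad\int|v|^2=a\ep^{2-N}.
\end{equation}

We shall use the Pohozaev identities in local form. Let $v$ be a smooth solution of $-D_b^2v+Vv=\Gamma|v|^2v$, with $V$ and $\Gamma$ real and smooth. Denote by $D^j$ the components of $D_b$, and set
\[
J:=\im(\bar vD_bv),\qquad T_{jk}:=2\re\big(D^jv\,\overline{D^kv}\big)-\delta_{jk}\Big(|D_bv|^2+V|v|^2-\frac\Gamma2|v|^4\Big).
\]
The equation gives $\operatorname{div}J=0$. Using it again, together with $[D^j,D^k]=-ib\,\partial_jx_k^\perp$, we find
\begin{equation}\label{stress}
\sum_j\partial_jT_{jk}+2b\,J\cdot\nabla x_k^\perp=\sum_j\partial_j\big(T_{jk}+2b\,x_k^\perp J_j\big)=-\partial_kV\,|v|^2+\frac12\partial_k\Gamma\,|v|^4.
\end{equation}

\subsection{The GP equation with prescribed centre of mass}

Let $X_\alpha$ and $Y_\alpha$ be the real Hilbert spaces of complex-valued functions with norms $\|e^{\alpha|y|}f\|_{H^1}$ and $\|e^{\alpha|y|}f\|_{L^2}$, respectively, and let $X:=X_{1/2}$. For a polynomial $\Pi$, we denote by $|\Pi|$ the largest modulus of its coefficients.

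\begin{lem}\label{IFT}
There are $\delta_0,\delta_1>0$ such that for $|\ep|,|b|<\delta_0$ and $|\xi|<2$, the problem
\begin{equation}\label{proj}
H_qv=(1+c\cdot y)|v|^2v,\qquad\int Q\im v=0,\qquad\int y|v|^2=0
\end{equation}
has exactly one solution $(v_q,c_q)\in X\times\R^N$ with $\|v_q-Q\|_X+|c_q|<\delta_1$. The map $q\mapsto(v_q,c_q)$ is $C^\infty$ with bounded derivatives, and $v_{(0,0,\xi)}=Q$. Moreover,
\begin{equation}\label{Lip}
\|v_{(\ep,b,\xi)}-v_{(0,b,\xi)}\|_X\le C\,\big|\ep^2W(\xi+\ep\,\cdot\,)\big|,
\end{equation}
\begin{equation}\label{cq}
\frac{c_q}{2}\int|v_q|^4=\ep^3\int(\nabla W)(\xi+\ep y)\,|v_q|^2.
\end{equation}
\end{lem}

\begin{proof}
Let $G_q=H_q^{-1}$. For $z=(v,c_0,c)\in X\times\R\times\R^N$ define
\[
\cF(q,z):=\Big(v-G_q\big[(1+ic_0+c\cdot y)|v|^2v\big],\ \int Q\im v,\ \int y|v|^2\Big)\in X\times\R\times\R^N.
\]
Since $H^1\subset L^6$, the maps $v\mapsto|v|^2v$ and $v\mapsto y_j|v|^2v$ are bounded cubic maps from $X$ to $Y_{3/4}$. By Lemma \ref{resolvent}, $\cF$ is of class $C^\infty$.

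At $q=(0,0,\xi)$ and $z=(Q,0,0)$ we have $\cF=0$. The derivative $\partial_z\cF$ at this point does not depend on $\xi$ and is a compact perturbation of the identity. An element $(\phi,c_0,c)$ of its kernel satisfies
\[
L_+\re\phi=(c\cdot y)Q^3,\qquad L_-\im\phi=c_0Q^3,\qquad\int Q\im\phi=0,\qquad\int yQ\re\phi=0.
\]
Testing the first two equations with $\partial_jQ$ and $Q$ gives $c=0$ and $c_0=0$. Then $\phi=0$ by \eqref{nondeg} and the last two conditions. Hence $\partial_z\cF$ is an isomorphism, and the implicit function theorem applies uniformly for $|\xi|\le3$. At a zero of $\cF$ near $(Q,0,0)$ we have $c_0=0$, as one sees by multiplying the equation by $\bar v$, integrating, and taking the imaginary part. This proves existence, uniqueness and smoothness.

Near $(Q,0,0)$ we also have $\|z-z'\|\le C\|\cF(q,z)-\cF(q,z')\|$. Apply this to the solutions for $q$ and for $q'=(0,b,\xi)$. The right-hand side is then at most $C\|G_q-G_{q'}\|_{\mathcal L(Y_{3/4},X)}$, and \eqref{Lip} follows from \eqref{resid}. Finally, $v_q$ is smooth by elliptic regularity, and all fields in \eqref{stress} are integrable because $v_q\in X$. Integrating \eqref{stress} gives \eqref{cq}.
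\end{proof}

Let $\cG$ be the group of all $g\in O(N)$ such that $(gy)^\perp=s(g)\,g(y^\perp)$ for all $y$, with $s(g)=\pm1$. Thus $\cG=O(2)$ if $N=2$, and $\cG=O(2)\times\{\pm1\}$ if $N=3$; the sign $s(g)$ is the determinant of the $O(2)$ factor. The uniqueness in Lemma \ref{IFT} implies
\begin{equation}\label{sym}
v_{(\ep,-b,\xi)}=\overline{v_{(\ep,b,\xi)}},\qquad v_{(\ep,s(g)b,g\xi)}(gy)=v_{(\ep,b,\xi)}(y)\quad\hbox{for }g\in\cG.
\end{equation}
When $b=0$, the function $v_q$ is real and the second identity holds for all $g\in O(N)$.

If $\xi^\perp=0$, then $v_q$ is invariant under rotations of $(y_1,y_2)$, and hence even in $y_2$. By \eqref{sym}, the reflection $y_2\mapsto-y_2$ also conjugates $v_q$. Since $v_{(0,b,\xi)}$ does not depend on $\xi$, we conclude that
\begin{equation}\label{real}
v_q\hbox{ is real and }-D_b^2v_q=-\Delta v_q+\frac{b^2}{4}|y^\perp|^2v_q\qquad\hbox{if }\xi^\perp=0\hbox{ or }\ep=0.
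\end{equation}

All the Taylor coefficients that we need come from the following lemma.

\begin{lem}\label{moments}
Consider a sequence of real solutions of $-\Delta v+(1+\Pi)v=v^3$ with $\int yv^2=0$, where the $\Pi$ are real polynomials of degree at most four, and suppose that $v\to Q$ in $X_{1/4}$. If $N=2$, then
\begin{equation}\label{mom2}
\int v^2=a^*-\frac12\int(y\cdot\nabla\Pi)Q^2+o(|\Pi|).
\end{equation}
If $N=3$ and $|\Pi-\sum_lp_ly_l^2|=o(|\Pi|)$, then
\begin{equation}\label{mom3}
\int(y_j^2-y_k^2)v^2=-4K(p_j-p_k)+o(|\Pi|).
\end{equation}
\end{lem}

\begin{proof}
The function $\phi=v-Q$ satisfies $L_+\phi=-\Pi v+3Q\phi^2+\phi^3$ and $2\int yQ\phi=-\int y\phi^2$. By \eqref{nondeg},
\[
\|\phi\|_{H^1}\le C\Big(\|L_+\phi\|_{L^2}+\Big|\int yQ\phi\Big|\Big)\le C|\Pi|+o(1)\|\phi\|_{H^1},
\]
so $\|\phi\|_{H^1}\le C|\Pi|$. If $Z$ is a fixed polynomial and $\zeta\in H^2$ solves $L_+\zeta=ZQ$, it follows that
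\[
\int Z(v^2-Q^2)=2\int\zeta L_+\phi+\int Z\phi^2=-2\int\Pi Q\zeta+o(|\Pi|).
\]
For $N=2$ take $Z=1$ and $\zeta=-\frac12(Q+y\cdot\nabla Q)$; an integration by parts gives \eqref{mom2}. For $N=3$ and $j\ne k$, take $Z=y_j^2-y_k^2$ and $\zeta$ in the sector of degree two. Since $Z$ is a rotation of $2y_1y_2$, we have $\int ZQ\zeta=4K$. Since $\zeta$ is odd under the exchange of $y_j$ and $y_k$, we have $\int\sum_lp_ly_l^2Q\zeta=\frac12(p_j-p_k)\int ZQ\zeta$. This gives \eqref{mom3}.
\end{proof}

\subsection{Location of the centre of mass}

Define the smooth functions
\[
M(q):=\int|v_q|^2,\qquad\Sigma_{jk}(q):=\frac1M\int y_jy_k|v_q|^2,\qquad\Psi(q):=2\Sigma\xi+\frac{\ep}{M}\int|y|^2y\,|v_q|^2.
\]
Since $\nabla W(x)=4(|x|^2-1)x$ and $\int y|v_q|^2=0$, we have the exact formula
\begin{equation}\label{Phi}
\Phi(q):=\frac1{4M}\int(\nabla W)(\xi+\ep y)|v_q|^2=\big(|\xi|^2-1+\ep^2\tr\Sigma\big)\xi+\ep^2\Psi.
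\end{equation}
By \eqref{cq}, for $\ep\ne0$ the function $v_q$ solves $H_qv=|v|^2v$ if and only if $\Phi(q)=0$. For $\ep=0$ it always solves this equation. By \eqref{sym}, $\Phi$ and $\Psi$ are even in $b$ and $\cG$-equivariant in $\xi$. They are $O(N)$-equivariant when $b=0$.

\begin{prop}\label{zeros}
After decreasing $\delta_0$, there is a smooth function $\rho(\ep,b,\nu)=1+O(\ep^2)$, even in $b$ and $\cG$-invariant in $\nu\in S^{N-1}$, with the following property. For $0<|\ep|<\delta_0$ and $|b|<\delta_0$, the zeros of $\Phi(\ep,b,\cdot)$ in $\{|\xi|<2\}$ are $\xi=0$ and the points $\rho(\ep,b,\nu)\nu$, where
\begin{itemize}
\item $\nu$ is arbitrary, if $N=2$ or $b=0$;
\item $\nu=\pm e_3$ or $\nu_3=0$, if $N=3$ and $b\ne0$.
\end{itemize}
For $N=3$ and $\nu(\theta)=(\sin\theta,0,\cos\theta)$,
\begin{equation}\label{tang}
\Phi\big(\ep,b,\rho\nu(\theta)\big)=-\ep^2b^2\Big(\frac{2K}{a^*}+O(|\ep|+|b|)\Big)\sin\theta\cos\theta\;\nu'(\theta).
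\end{equation}
\end{prop}

\begin{proof}
By \eqref{Phi}, $\Phi=(|\xi|^2-1)\xi+O(\ep^2)$ in the $C^1$ norm with respect to $\xi$. So its zeros lie near the origin or near the unit sphere. Near the origin $\Phi(\ep,b,\cdot)$ is injective, and it vanishes at $0$ because $-\mathrm{Id}\in\cG$. Near the sphere, the radial equation $\nu\cdot\Phi(\ep,b,\rho\nu)=0$ has a unique solution $\rho(\ep,b,\nu)$. This solution is smooth, has the stated symmetries, and equals $1+O(\ep^2)$ in $C^1(S^{N-1})$. If $N=2$ or $b=0$, equivariance makes $\Phi$ parallel to $\xi$, and the proof is complete.

Let $N=3$. By rotation about the $x_3$-axis it suffices to take $\nu=\nu(\theta)$. The reflection $y_2\mapsto-y_2$ shows that $\Phi\cdot e_2=0$. Hence
\[
\Phi\big(\ep,b,\rho\nu(\theta)\big)=\ep^2h\,\nu'(\theta),\qquad h(\ep,b,\theta):=\nu'(\theta)\cdot\Psi\big(\ep,b,\rho\nu(\theta)\big).
\]
The function $h$ is smooth and even in $b$. If $b=0$ or $\theta\in\frac\pi2\mathbb Z$, then $\Psi$ is equivariant under the reflection in the plane orthogonal to $\nu'(\theta)$. This reflection fixes $\nu(\theta)$, so $h=0$ in both cases. Taylor's formula now gives
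\[
h=b^2\sin\theta\cos\theta\;\tilde h(\ep,b,\theta)\qquad\hbox{with $\tilde h$ smooth.}
\]

It remains to compute $\tilde h(0,0,\theta)$. For $\ep=0$ we have $\rho=1$, and $\Sigma$ is a diagonal matrix that does not depend on $\xi$. Thus $h(0,b,\theta)=2(\Sigma_{11}-\Sigma_{33})\sin\theta\cos\theta$. By \eqref{real}, Lemma \ref{moments} applies to $v_{(0,b,\xi)}$ with $\Pi=\frac{b^2}4(y_1^2+y_2^2)$, and gives
\begin{equation}\label{elong}
\Sigma_{33}-\Sigma_{11}=\Sigma_{33}-\Sigma_{22}=\frac K{a^*}b^2+o(b^2)\qquad\hbox{for }\ep=0.
\end{equation}
Therefore $\tilde h(0,0,\theta)=-2K/a^*$ for all $\theta$, which proves \eqref{tang}. Since $K>0$, the description of the zeros follows.
\end{proof}

We label the branches of zeros by
\[
\xi^c:=0,\qquad\xi^e:=\rho(\ep,b,e_1)e_1,\qquad\hbox{and, if $N=3$,}\quad\xi^\pm:=\pm\rho(\ep,b,e_3)e_3.
\]
We write $v^j(\ep,b):=v_{(\ep,b,\xi^j)}$ and $M^j(\ep,b):=\int|v^j|^2$. These are smooth in $(\ep,b)$, and $M^j$ is even in $b$. Since $\rho=1+O(\ep^2)$,
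\begin{equation}\label{Weq}
\big|\ep^2W(\xi^e+\ep y)-4\ep^4y_1^2\big|=O(|\ep|^5)\quad\hbox{as polynomials in $y$.}
\end{equation}
Given $\Om\ge0$, let $\ep_\Om:=\min\{\delta_0,\sqrt{\delta_0/\Om}\}$. By \eqref{V}, for $0<\ep<\ep_\Om$ the profile $v^j(\ep,\Om\ep^2)$ yields a solution of \eqref{GP} with centre of mass $\xi^j$ and
\begin{equation}\label{branch}
\mu=-\ep^{-2},\qquad a=a^j(\ep):=\ep^{N-2}M^j(\ep,\Om\ep^2).
\end{equation}

\section{A Priori Estimates and Spike Profiles}

In this section we show that the branches \eqref{branch} contain every solution considered in Theorems \ref{thm3} and \ref{thm2}. Fix $\kappa\in(1,2)$. A sequence of nonzero solutions $(u,\la,a,\Om)$ of \eqref{U}, with $u\in\cH$ and $\la,\Om\ge0$, is called \emph{admissible} if
\begin{equation}\label{adm}
\begin{aligned}
&a\le\kappa a^*\ \hbox{ and }\ \la/(1+\Om)\to\infty,&&\hbox{when }N=2;\\
&a\sqrt\la\le\kappa a^*\ \hbox{ and }\ a+\Om a^2\to0,&&\hbox{when }N=3.
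\end{aligned}
\end{equation}
We suppress the index of the sequence. All estimates are meant for large values of the index, with constants independent of it.

Kato's inequality \cite{Kato} gives
\begin{equation}\label{Kato}
-\Delta|u|+(\la+W)|u|\le|u|^3.
\end{equation}
Since $2>N/2$, the De Giorgi--Nash--Moser estimate \cite[Theorem 4.1]{HL} shows that for $0\le\varphi\in H^1(B_1)$,
\begin{equation}\label{Moser}
-\Delta\varphi\le\varphi^3\ \hbox{ and }\ \|\varphi\|_{L^4(B_1)}\le C_1\quad\Longrightarrow\quad\sup_{B_{1/2}}\varphi\le C(C_1)\|\varphi\|_{L^2(B_1)}.
\end{equation}
By these two facts, the comparison principle and interior estimates, each solution is smooth and decays exponentially with its derivatives. This justifies the integrations by parts below. Set
\begin{equation}\label{SU}
U:=\int W|u|^2,\qquad S:=\int|u|^4=\int|D_\Om u|^2+\la a+U.
\end{equation}
The tensor $T$ associated with \eqref{U} then satisfies
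\begin{equation}\label{trace}
\int\tr T=\frac{4-N}{2}S-2(\la a+U).
\end{equation}
For $N=3$, the Gagliardo--Nirenberg and diamagnetic inequalities give $S\le Ca^{1/2}S^{3/2}$, that is,
\begin{equation}\label{lower}
aS\ge c>0.
\end{equation}

\subsection{Estimates on hyperplanes}

For a fixed $k\in\{1,\dots,N\}$ and $t\in\R$, define
\begin{align*}
m(t)&:=\int_{x_k=t}|u|^2,&d(t)&:=\int_{x_k=t}|D^ku|^2,\\
p(t)&:=\int_{x_k=t}|u|^4,&f(t)&:=\int_{x_k=t}\big(|D_\Om u|^2+(\la+W)|u|^2\big).
\end{align*}
From \eqref{U}, the Cauchy--Schwarz inequality and the definition of $T$, we obtain
\begin{equation}\label{slice}
\tfrac12m''=f-p,\qquad(m')^2\le4md,\qquad\tau(t):=\int_{x_k=t}T_{kk}=2d-f+\tfrac12p.
\end{equation}

\begin{lem}\label{Sbound}
Along an admissible sequence, $S\le C(\la a+U)$.
\end{lem}

\begin{proof}
{\em Case 1: $N=2$.} It suffices to show that $|u|^2\le C(\la+W)$. Suppose not. Let $x_0$ maximize $|u|^2/(\la+W)$, and put $\ell=1/|u(x_0)|$. Along a subsequence $\ell^2(\la+W(x_0))\to0$, so that $\ell\to0$ and $\Om\ell^2\to0$. Since $|\nabla\log(\la+W)|\le C$ for $\la\ge1$, the function $v=u_{\ell,x_0}$ satisfies $|v(y)|\le e^{C\ell|y|}$, and its potential $\ell^2(\la+W(x_0+\ell y))$ tends to zero locally uniformly. Also $|v(0)|=1$ and $\int|v|^2=a\le\kappa a^*$. By elliptic estimates, a subsequence converges locally to a nonzero solution $v_0\in L^2\cap L^\infty$ of $-\Delta v_0=|v_0|^2v_0$ in $\R^2$. Then $v_0\in H^2$, and Pohozaev's identity gives $\int|v_0|^4=0$, a contradiction.

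{\em Case 2: $N=3$.} Fix $k$. Apply Ladyzhenskaya's inequality $\|\varphi\|_4^4\le2\|\varphi\|_2^2\|\nabla\varphi\|_2^2$ to $|u|$ on the plane $\{x_k=t\}$. With the diamagnetic inequality it gives $p\le2m(f-d)$. Hence, by \eqref{slice},
\begin{equation}\label{good}
m''\ge2d\quad\hbox{and}\quad\tau\le d\qquad\hbox{wherever }m\le\tfrac12.
\end{equation}
Let $\chi(m):=\min\{1,\frac18\log^+\frac1{2m}\}$ and $m_0:=\frac12e^{-8}$. Then $\chi$ is Lipschitz, equals $1$ on $[0,m_0]$, vanishes on $[\frac12,\infty)$, and satisfies $|\chi'(m)|\le\frac1{8m}$. By \eqref{slice} and \eqref{good},
\[
0=\int_\R\big(\chi(m)m'\big)'dt\ge2\int_{\{m\le m_0\}}d\,dt-\frac12\int_\R d\,dt.
\]
Consequently,
\begin{equation}\label{goodint}
\int_{\{m\le m_0\}}\tau\,dt\le\frac14\int|D^ku|^2.
\end{equation}

The remaining set $\{m>m_0\}$ has measure at most $a/m_0$. Integrating the first form of \eqref{stress} over $\{x_k>t\}$, we get for every $t$
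\begin{equation}\label{badint}
|\tau(t)|\le\int|\nabla W||u|^2+2\Om\int|J|\le C(U+a)+2\Om\sqrt{aS}.
\end{equation}
We now sum over $k$. By \eqref{trace}, \eqref{goodint} and \eqref{badint},
\[
\frac12S-2(\la a+U)\le\frac14S+Ca\big(U+a+\Om\sqrt{aS}\big).
\]
By \eqref{lower} and \eqref{adm}, we have $a^2=o(S)$ and $\Om a\sqrt{aS}\le C\Om a^2S=o(S)$. The lemma follows.
\end{proof}

The next lemma rules out narrow spikes far from the origin. For $N=3$ such spikes would carry almost no mass.

\begin{lem}\label{Ubound}
Along an admissible sequence, $U=o(S)$.
\end{lem}

\begin{proof}
Fix $\eta\in(0,1)$ and put $R:=(\eta S/a)^{1/4}$. We have $S/a\ge\la$ by \eqref{SU}, and $S/a\ge ca^{-2}$ for $N=3$ by \eqref{lower}. Hence \eqref{adm} gives $R\to\infty$ and $1+\Om\le R^4$. Fix $r\ge R$ and $k$. We first look for a hyperplane $\{x_k=t\}$, with $r\le t\le2r$, on which $u$ is exponentially small.

If $|u(x)|\ge r^2/2$, then \eqref{Moser}, applied to $r^{-2}|u(x+r^{-2}y)|$, gives
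\[
\int_{B_{r^{-2}}(x)}|u|^4\ge cr^{8-2N}\ge cr^2.
\]
Since $S=aR^4/\eta\le C_\eta r^4$, the set $\{|u|\ge r^2/2\}$ is covered by at most $C_\eta r^2$ balls of radius $2r^{-2}$. Their projections on the $x_k$-axis have total length at most $C_\eta\le r/2$. So $[r,2r]$ contains an interval $(t_0-\ell,t_0+\ell)$, with $\ell\ge c_\eta/r$, that meets none of these projections.

In the slab over this interval, $|u|^2\le r^4/4\le W/2$. Thus $p\le f/2$ and $m\le2r^{-4}f$ there, and \eqref{slice} gives $m''\ge f$ and $|m'|\le3r^{-2}f$. For $0<s<\ell$, the function $F(s):=\int_{t_0-s}^{t_0+s}f\,dt$ therefore satisfies
\[
F(s)\le m'(t_0+s)-m'(t_0-s)\le3r^{-2}F'(s).
\]
Hence $F(\ell/2)\le e^{-r^2\ell/6}F(\ell)\le e^{-c_\eta r}S$, and there is $t\in[r,2r]$ with $f(t)\le C_\eta re^{-c_\eta r}S$ and $p(t)\le f(t)$.

Integrate the second form of \eqref{stress} over $\{x_k>t\}$. Since $|x|^2\le W$ on the boundary,
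\[
\int_{x_k>t}\partial_kW\,|u|^2=\int_{x_k=t}\big(T_{kk}+2\Om x_k^\perp J_k\big)\le C(1+\Om)f(t)\le C_\eta r^5e^{-c_\eta r}S.
\]
The function $\partial_kW=4x_k(|x|^2-1)$ is positive in this half-space. Moreover, $W\le3r\,\partial_kW$ on the subset $\{2r<x_k=\max_l|x_l|\le4r\}$. The same argument applies to $-x_k$. Summing over $k$, over both signs and over $r=2^nR$, we obtain
\[
U\le CR^4a+C_\eta S\sum_{n\ge0}(2^nR)^6e^{-c_\eta2^nR}=\big(C\eta+o(1)\big)S,
\]
where $C$ does not depend on $\eta$. Since $\eta$ is arbitrary, the lemma is proved.
\end{proof}

\subsection{Convergence to a single spike}

\begin{prop}\label{compact}
Every admissible sequence has a subsequence along which $\ep:=\la^{-1/2}\to0$ and $b:=\Om\ep^2\to0$, and along which $u/\sqrt a$ lies on one of the branches \eqref{branch}, up to a phase and a rotation. For $N=3$ and $\Om>0$, the rotation is about the $x_3$-axis.
\end{prop}

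\begin{proof}
Lemmas \ref{Sbound} and \ref{Ubound} give $S\le C\la a$ and $U=o(\la a)$. For $N=3$, \eqref{lower} then yields $\la\ge ca^{-2}$. Hence $\ep\to0$ and $b\to0$ in both dimensions. Let $x_0$ be a maximum point of $|u|$ and put $\tilde v:=u_{\ep,x_0}$. Then
\begin{equation}\label{bounds}
\int|\tilde v|^2\le\kappa a^*,\qquad\int|\tilde v|^4\le C,\qquad\int\ep^2W(x_0+\ep y)|\tilde v|^2\to0.
\end{equation}
By \eqref{Kato} and \eqref{Moser}, $1\le|\tilde v(0)|=\|\tilde v\|_\infty\le C$.

Consider any sequence of points $z$ with $|\tilde v(z)|\ge\frac12$. By \eqref{Moser}, $\int_{B_1(z)}|\tilde v|^2\ge c$. So by \eqref{bounds}, $\ep^2W(x_0+\ep y)\to0$ at some point $y\in B_1(z)$. Since $|\nabla\log(1+W)|\le C$, this convergence is uniform on balls of fixed radius about $z$. Hence a subsequence of $u_{\ep,x_0+\ep z}$ converges in $C^2_{loc}$ to a nonzero solution of \eqref{lim}. The limit lies in $L^2\cap L^\infty$, hence in $H^2$, and its mass is at most $\kappa a^*<2a^*$. By Lemma \ref{gap} it is a translate of $Q$ up to a phase, so its mass is $a^*$.

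Taking $z=0$, we may assume that $\tilde v\to e^{i\sigma}Q$ in $C^2_{loc}$. A second sequence of points as above with $|z|\to\infty$ would give total mass at least $2a^*-o(1)$, which contradicts \eqref{bounds}. Thus $|\tilde v|\le\frac12$ outside a fixed ball. By \eqref{Kato} and the comparison principle,
\begin{equation}\label{decay}
|\tilde v(y)|\le Ce^{-\frac34|y|}.
\end{equation}

It follows that the centre of mass $\xi:=a^{-1}\int x|u|^2$ satisfies $\xi=x_0+\ep z$ with $z\to0$. Up to a constant phase, $u_{\ep,\xi}(y)$ equals $\tilde v(y+z)e^{-\frac i2b\,y\cdot z^\perp}$. Hence a suitable phase multiple $v$ of $u_{\ep,\xi}$ satisfies \eqref{decay}, converges locally uniformly to $Q$, and solves \eqref{proj} with $c=0$ and $q=(\ep,b,\xi)$.

Integrating \eqref{stress} gives $\int\nabla W|u|^2=0$. Expanding this as in \eqref{Phi}, we find
\[
(|\xi|^2-1)\xi=O\big(\ep^2(1+|\xi|)\big),
\]
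so $|\xi|<2$. By dominated convergence, $|v|^2v\to Q^3$ in $Y_{3/4}$. Lemma \ref{resolvent} then shows that $v=G_q(|v|^2v)\to Q$ in $X$. By Lemma \ref{IFT}, $v=v_q$ and $c_q=0$. Therefore $\Phi(q)=0$, and the conclusion follows from Proposition \ref{zeros} and \eqref{sym}.
\end{proof}

\section{Classification of Normalized Solutions}

We now combine the previous two sections. The constant $\delta_0$ will be decreased finitely many times, independently of $\Om$.

\subsection{Proof of Theorem \ref{thm3}}

{\em Step 1. The number of solutions.} By \eqref{branch},
\[
\frac{da^j}{d\ep}=M^j+\ep\,\partial_\ep M^j+2b\,\partial_bM^j\ge\frac{a^*}2\qquad\hbox{on }(0,\ep_\Om).
\]
If $a$ and $\Om a^2$ are small, then $a<a^*\ep_\Om/2$. So on each branch there is exactly one $\ep^j\in(0,\ep_\Om)$ with $a^j(\ep^j)=a$, and $\ep^j\le2a/a^*$. Let $w^j$ be the corresponding solution. As $a+\Om a^2\to0$, we have $\ep^j\to0$, $\Om(\ep^j)^2\to0$ and
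\begin{equation}\label{epsa}
a/\ep^j=M^j\to a^*.
\end{equation}
Thus $w^j$ satisfies \eqref{window}, since $\kappa>1$, and statement 1 holds. The centres of mass show that the four solutions are different modulo phases and rotations about the $x_3$-axis.

If for arbitrarily small $\delta$ there were a further solution satisfying \eqref{window}, we would obtain an admissible sequence contradicting Proposition \ref{compact}. This argument also covers $\Om=0$. In that case $w^\pm$ and $w^e$ are rotations of each other, by the $O(3)$-equivariance.

\smallskip
{\em Step 2. Positivity and symmetries.} Let $v=v^c$ or $v^\pm$. By \eqref{real}, $v$ is real, is invariant under rotations about the axis, and solves $-\Delta v+Vv=v^3$ with $V\ge1$. Testing with $v_-=\max\{-v,0\}$ gives
\[
\|v_-\|_{H^1}^2\le\|v_-\|_4^4\le C\|v-Q\|_4^2\,\|v_-\|_{H^1}^2.
\]
Hence $v_-=0$, and $v>0$ by the strong maximum principle. As $\xi^\perp=0$, the phase factor in \eqref{resc} is trivial, so $w^c$ and $w^\pm$ are positive and axially symmetric. The reflection identities in statements 2 and 3 follow from \eqref{sym} and \eqref{resc}.

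\smallskip
{\em Step 3. The equatorial solution has no axis of symmetry.} On the branch $\xi^e$ the matrix $\Sigma$ is diagonal, because $|v^e|$ is even in $y_2$ and in $y_3$. The smooth function $\Sigma_{33}-\Sigma_{22}$ of $(\ep,b)$ is even in $b$ and vanishes for $b=0$. So it is $b^2$ times a smooth function, whose value at the origin is given by \eqref{elong}.

The function $\Sigma_{22}-\Sigma_{11}$ vanishes for $\ep=0$, and it is $O(\ep^4)$ by \eqref{Lip} and \eqref{Weq}. So it is $\ep^4$ times a smooth function. The value of this function at the origin is found by taking $b=0$ and using \eqref{mom3} and \eqref{Weq}. Altogether,
\[
\Sigma_{33}-\Sigma_{22}=\Big(\frac K{a^*}+o(1)\Big)b^2,\qquad\Sigma_{22}-\Sigma_{11}=\Big(\frac{16K}{a^*}+o(1)\Big)\ep^4.
\]
The covariance matrix $\ep^2\Sigma$ of the density $|w^e|^2$ thus has three distinct eigenvalues. The covariance matrix of an axially symmetric density has a repeated eigenvalue. This proves statement 3.

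\smallskip
{\em Step 4. The energies.} Let
\[
\cI(q):=\int\Big(|D_bv_q|^2+\big(1+\ep^2W(\xi+\ep y)\big)|v_q|^2-\frac12|v_q|^4\Big).
\]
Differentiating and using \eqref{proj} and \eqref{cq}, we get
\[
\nabla_\xi\cI=4\ep^2M\Phi+O(|c_q|)=4\ep^2M\Phi+O(\ep^3|\Phi|).
\]
Write $\cI^j:=\cI(\ep,b,\xi^j)$. We integrate this gradient along the meridian $\rho\nu(\theta)$, $0\le\theta\le\frac\pi2$, using \eqref{tang}. We also integrate it along the segment from $0$ to $\xi^+$, using \eqref{Phi}. This gives
\begin{equation}\label{actions}
\cI^+-\cI^e=\big(4K+o(1)\big)\ep^4b^2,\qquad\cI^c-\cI^+=\big(a^*+o(1)\big)\ep^2\qquad\hbox{as }(\ep,b)\to0.
\end{equation}

Fix $\Om$, and let $u^j_\la$ be the solution of \eqref{U} on the $j$-th branch with $\la=\ep^{-2}>\ep_\Om^{-2}$. Its action is
\[
I^j(\la):=\int\Big(|D_\Om u^j_\la|^2+(\la+W)|u^j_\la|^2-\frac12|u^j_\la|^4\Big)=\ep^{-1}\cI^j.
\]
By the equation, $\Delta v^j$ depends smoothly on $(\ep,b)$ in $Y_{1/4}$, so $\la\mapsto u_\la^j$ is a $C^1$ curve in $\cH$. Since $u^j_\la$ is a critical point of the action, $dI^j/d\la=a^j$. By Step 1 this derivative is decreasing in $\la$. Hence, with $\la^j=(\ep^j)^{-2}$,
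\[
aE_a(w^j)=I^j(\la^j)-\la^ja=\max_\la\big(I^j(\la)-\la a\big).
\]
For any two branches $j$ and $k$, it follows that
\[
(I^j-I^k)(\la^k)\le a\big(E_a(w^j)-E_a(w^k)\big)\le(I^j-I^k)(\la^j).
\]
Inserting \eqref{actions} with $b=\Om\ep^2$, and using \eqref{epsa}, we obtain \eqref{energies}. \qed

\subsection{Proofs of Theorem \ref{thm2} and Corollary \ref{cor}}

\begin{proof}[Proof of Theorem \ref{thm2}]
Here $\mu$ and $\Om$ determine $\ep$ and $b$, and both are small when $\Lambda$ is large. The branches $\xi^c$ and $\xi^e$ give two solutions with $a$ close to $a^*$. Proposition \ref{compact} excludes any other, and the symmetries follow as in Step 2 above.

It remains to study $a^e$ and $a^c$. Put $m_l:=\int|y|^lQ^2$. By \eqref{mom2}, \eqref{Weq} and \eqref{real},
\[
M^e(\ep,0)=a^*-2m_2\ep^4+o(\ep^4),\qquad M^e(0,b)=a^*-\frac{m_2}4b^2+o(b^2).
\]
Since $M^e$ is smooth and even in $b$, we can write $M^e=a^*-\ep^4M_1(\ep)-b^2M_2(\ep,b)$, with $M_1$ and $M_2$ smooth, $M_1(0)=2m_2$ and $M_2(0,0)=m_2/4$. Consequently, uniformly in $\Om\ge0$,
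\begin{equation}\label{mono}
\frac{da^e}{d\ep}=-(8+\Om^2)\,m_2\,\ep^3\big(1+O(\delta_0)\big)<0\qquad\hbox{on }(0,\ep_\Om).
\end{equation}

Now fix $\Om$ and put $\gamma=(1+\ep^2)^{-1/2}$. The function $\gamma v^c(\gamma y)$ has mass $a^c$. By \eqref{real}, it satisfies the hypotheses of Lemma \ref{moments} with
\[
\Pi=\frac{\Om^2-8}4(\gamma\ep)^4|y|^2+(\gamma\ep)^6|y|^4.
\]
Therefore
\[
a^*-a^c(\ep)=
\begin{cases}
\frac{\Om^2-8}4\,m_2\,\ep^4+o(\ep^4),&\hbox{if }\Om^2\ne8,\\[1mm]
2m_4\,\ep^6+o(\ep^6),&\hbox{if }\Om^2=8.
\end{cases}
\]
As $a^c$ is smooth up to $\ep=0$, it is strictly monotone for small $\ep>0$. It is increasing if $\Om^2<8$ and decreasing if $\Om^2\ge8$. Together with \eqref{mono} and $a^c(0)=a^e(0)=a^*$, this gives the stated number of solutions.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $v\to Q$ be the profiles in Definition \ref{def}, and put $b=\Om\ep^2$. Then $a\ep^{2-N}\to a^*$. The inequality $-D_b^2\ge b$ and the equation give $b\int|v|^2\le\int|v|^4$, so $b$ is bounded. Any limit point $b_0$ of $b$ satisfies $-D_{b_0}^2Q+Q=Q^3$, which forces $b_0=0$. Hence the family eventually satisfies the hypotheses of Theorem \ref{thm3} or Theorem \ref{thm2}. Since $|w_a|^2$ converges to the Dirac mass at $P$, the branch is determined by $P$.

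For $N=2$, the assertions now follow from \eqref{mono}. For $N=3$, only \eqref{axis} remains to be checked. The profiles converge to $Q$ in $C^2_{loc}$ by elliptic estimates, and they are uniformly small outside a large ball by \eqref{Moser}. As $Q''(0)<0$, the function $|w_a|$ has exactly one maximum point. If $P\in\{0,\pm e_3\}$, this point lies on the axis by the axial symmetry.
\end{proof}

\subsection{Proof of Proposition \ref{sharp}}

The embedding $\cH\subset L^4$ is compact, and \eqref{U} is invariant under $x\mapsto-x$. So for $\la\ge0$ the quotient
\[
\Big(\int|D_\Om u|^2+(\la+W)|u|^2\Big)^2\Big/\int|u|^4
\]
attains its minimum among nonzero odd functions in $\cH$. A multiple $u$ of a minimizer solves \eqref{U}, and its value of $S$ equals this minimum. Such a solution is not listed in Theorems \ref{thm3} and \ref{thm2}, because the only listed solution with centre of mass $0$ is positive.

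First fix $\Om>0$ and let $\la\to\infty$. Testing with two rescaled, truncated and magnetically translated copies of $Q$, placed at $\pm e_1$ with opposite signs, gives
\[
S\le\big(2+o(1)\big)\la^{\frac{4-N}2}\int Q^4.
\]
Next multiply \eqref{stress} by $x_k$, sum over $k$ and integrate. By \eqref{trace}, every solution of \eqref{U} satisfies
\[
2\la a=\frac{4-N}2S-\int(2W+x\cdot\nabla W)|u|^2+2\Om\int x^\perp\cdot J.
\]
We have $2W+x\cdot\nabla W\ge-C$ and $|x|^2\le C\la^{-1/2}(\la+W)$. So the sum of the last two terms is at most $Ca+C\la^{-1/4}S=o(S)$, and
\begin{equation}\label{Poh}
\la a\le\Big(\frac{4-N}4+o(1)\Big)S\qquad\hbox{as }\la\to\infty.
\end{equation}
Since $\frac{4-N}4\int Q^4=a^*$, the odd solutions satisfy $a\la^{(N-2)/2}\le2a^*+o(1)$. Thus both theorems fail for $\kappa>2$.

Now let $N=3$, $\la=0$ and $\Om\to\infty$. Testing with $\varphi(\sqrt\Om\,x)$, for a fixed nonzero odd $\varphi\in C_c^\infty$, gives $S\le C\sqrt\Om$. On the other hand, $\Om a\le\int|D_\Om u|^2\le S$. We obtain odd solutions with $\mu=0$, $a\to0$ and $\Om a^2\le C^2$. This proves the second assertion. \qed

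\begin{rem}\label{least}
Let $N=3$, fix $\Om>0$ and $\kappa\in(1,2)$, and let $a\to0$. By \eqref{Poh}, every solution with $\mu<-(\kappa a^*/a)^2$ satisfies
\[
E_a(w)=\frac S{2a}-\la\ge\big(1-o(1)\big)\la\ge\big(\kappa^2-o(1)\big)(a^*/a)^2.
\]
On the other hand, $E_a(w^e)=(1+o(1))(a^*/a)^2$. In view of \eqref{energies}, $w^e$ is therefore the unique solution of least energy among all solutions with $\mu\le0$, up to a phase and a rotation about the $x_3$-axis.
\end{rem}

\appendix
\section{Appendix}

We prove here the two auxiliary results used in Sections 2 and 3. The operator $H_q\ge1$ is essentially self-adjoint on $C_c^\infty(\R^N)$, see \cite{Kato}. Hence for $f\in L^2$, the function $G_qf:=H_q^{-1}f$ is the only distributional solution in $L^2$ of $H_qv=f$.

\begin{lem}\label{resolvent}
For $0<\beta<\alpha<1$, the map $q\mapsto G_q$ is of class $C^\infty$ from $\R^{N+2}$ to $\mathcal L(Y_\alpha,X_\beta)$.
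\end{lem}

\begin{proof}
Let $f\in Y_\alpha$, $v=G_qf$ and $\omega=e^{\alpha\min\{|y|,n\}}$. Testing the equation with $\omega^2v$ gives Agmon's inequality
\[
\|D_b(\omega v)\|_2^2+(1-\alpha^2)\|\omega v\|_2^2\le\|\omega f\|_2\|\omega v\|_2.
\]
Let $n\to\infty$ and use $|\nabla v|\le|D_bv|+|b||y||v|$. We see that $G_q$ is bounded from $Y_\alpha$ to $X_\beta$, locally uniformly in $q$.

The operator $H_q+\Delta$ has order at most one, and its coefficients are polynomials in $(q,y)$. So it is a polynomial in $q$ with values in $\mathcal L(X_\gamma,Y_{\gamma'})$ whenever $\gamma'<\gamma$. Choose $\beta<\gamma'<\gamma<\alpha$, and read the identity
\begin{equation}\label{resid}
G_q-G_{q'}=G_q(H_{q'}-H_q)G_{q'}
\end{equation}
as a composition $Y_\alpha\to X_\gamma\to Y_{\gamma'}\to X_\beta$. It shows first that $G_q$ is continuous in $q$ for every pair $\beta<\alpha$. It then shows that $G_q$ is differentiable, with $\partial_qG_q=-G_q(\partial_qH_q)G_q$. By this formula, if $G_q$ is of class $C^n$ for all pairs of exponents, then it is of class $C^{n+1}$ for all pairs.
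\end{proof}

The last lemma adapts the classical nodal domain argument to complex-valued solutions.

\begin{lem}\label{gap}
Let $v\in H^1(\R^N,\C)$ be a nonzero solution of \eqref{lim} with $\int|v|^2<2a^*$. Then $v=e^{i\sigma}Q(\cdot-z)$ for some $\sigma\in\R$ and $z\in\R^N$.
\end{lem}

\begin{proof}
Pohozaev's identity gives $\int|v|^2=\frac{4-N}4\int|v|^4$, and likewise for $Q$. Hence $\int|v|^4<2\int Q^4$. Since $Q$ is the ground state of \eqref{lim}, we have $\|\varphi\|_{H^1}^2\ge\|Q\|_4^2\|\varphi\|_4^2$ for all $\varphi\in H^1$.

Suppose that a real solution $\varphi\in H^1$ of the linear equation $-\Delta\varphi+\varphi=|v|^2\varphi$ changes sign. Testing with its positive and negative parts gives
\[
\|Q\|_4^2\|\varphi_\pm\|_4^2\le\int|v|^2\varphi_\pm^2\le\Big(\int_{\{\pm\varphi>0\}}|v|^4\Big)^{1/2}\|\varphi_\pm\|_4^2.
\]
Then $\int|v|^4\ge2\int Q^4$, a contradiction. By the strong maximum principle, a real $H^1$ solution of the linear equation therefore vanishes either nowhere or everywhere.

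Choose $\sigma$ so that $e^{-i\sigma}v(0)\ge0$. The real and imaginary parts of $e^{-i\sigma}v$ solve the linear equation. The imaginary part vanishes at the origin, so it vanishes identically, and the real part is then positive. Thus $e^{-i\sigma}v$ is a positive solution of \eqref{lim}, and hence a translate of $Q$.
\end{proof}

\end{document}
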